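\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
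\newtheorem{remark}[theorem]{Remark}

\title[Spectral Barron regularity without smallness or decay]{Spectral Barron Regularity for Elliptic Equations on $\R^d$ without Smallness or Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a second-order elliptic operator on $\R^d$ is an isomorphism from the spectral Barron space $\cB^{s+2}$ onto $\cB^s$ if and only if it is an isomorphism from $H^1$ onto $H^{-1}$. This holds in the optimal range $s\ge-1$, for coefficients that are sums of Barron, almost periodic and many-body terms, with no smallness, sign or decay condition. A version for Coulomb potentials holds at every energy outside the spectrum. We show that the equivalence fails for general Barron multipliers, and that the norm of the inverse is not controlled by the Barron norms of the coefficients. Nevertheless, if $V\ge1$ and $V-1$ has Barron norm at most $K>1$, then solutions of $-\Delta u+Vu=f$ are approximated by networks with $n$ neurons at the dimension-free rate $n^{-1/(2\sqrt K)}$. This exponent is optimal within a factor of two.
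\end{abstract}

\maketitle

\section{Introduction}

Neural networks have become a standard tool for partial differential equations in high dimension, see e.g.\ \cite{EYu,HJE}. One reason is that some function classes are approximated by networks at a rate that does not depend on the dimension. The basic example goes back to Barron \cite{Barron}. If $\hat u$ is integrable against a suitable weight, then the two-layer networks
\begin{equation}\label{nn}
u_n(x)=\sum_{j=1}^n a_j\cos(w_j\cdot x+b_j),\qquad a_j,b_j\in\R,\quad w_j\in\R^d,
\end{equation}
approximate $u$ with error $O(n^{-1/2})$. Such functions form the spectral Barron spaces $\cB^s$.

To use this for a PDE, one has to show that the solution is a Barron function. Chen, Lu, Lu and Zhou \cite{CLLZ} did so for the Schr\"odinger equation
\begin{equation}\label{schr}
-\Delta u+Vu=f\quad\text{in }\R^d .
\end{equation}
They assume that $s\ge0$ and $V=\alpha+W\ge0$, with a constant $\alpha>0$ and $W\in\cB^s$. They prove that each $f\in\cB^s$ gives a unique solution $u\in\cB^{s+2}$, with
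\begin{equation}\label{est}
\norm{u}_{\cB^{s+2}}\le C\norm{f}_{\cB^s}.
\end{equation}
Their proof uses the decay of $W$ for compactness and the sign of $V$ for injectivity. It then applies the Fredholm alternative, which gives no information on $C=C(V,d,s)$. This leaves the following question.

\emph{Does Barron regularity follow from solvability in Sobolev spaces alone, and can the estimates be made independent of the dimension?}

We study this question for the general equation
\begin{equation}\label{eq}
Lu:=-\nabla\cdot(A\nabla u)+b\cdot\nabla u+cu=f\quad\text{in }\R^d .
\end{equation}
The answer to the first part is positive for a large class of non-decaying coefficients, and the converse holds as well (Theorems~\ref{main}, \ref{sign} and~\ref{singular}). It is negative for arbitrary Barron multipliers (Theorem~\ref{counter}). As for the second part, the constant in \eqref{est} cannot be bounded in terms of $\inf V$ and the Barron norm of $W$, even for $d=1$. A dimension-free approximation theorem still holds, at a slower polynomial rate whose exponent we determine within a factor of two (Theorem~\ref{approx}).

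\subsection{Related works}
The Fredholm method was used on the cube in \cite{LLW} before it was carried to $\R^d$ in \cite{CLLZ}. Feng and Lu \cite{FL} added a decaying drift, and \cite{CLT} develops the functional analysis of the spaces $\cB^s$. The two closest results are the following.

Chen, Huang, Yang and Zhou \cite{CHYZ} treat \eqref{eq} for $s\ge0$ and $c\ge0$. Each of their coefficients is a constant plus a Barron function, and the variable part of $A$ must be small in $\cB^{s+1}$. Theorem~\ref{sign} removes both the smallness and the decay. For parabolic equations on a finite time interval, with $s>2$ and coefficients that are constant at infinity, the smallness was removed by Ji and Wang \cite{JW}.

Ming and Yu \cite{MY} prove a Fredholm alternative for \eqref{schr} when $W\in\cB^s$ and $s>-1$. Following Yserentant \cite{Ys}, they also study singular many-body potentials. For these they solve $(-\Delta+V+\rho)u=f$ in Barron spaces when $\rho$ is large enough and $f$ also lies in $H^{-1}$. Theorems~\ref{main} and~\ref{singular} reach the endpoint $s=-1$, and treat many-body potentials of Barron or Coulomb type at every energy in the resolvent set.

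On the quantitative side, the dimension-free constants in \cite{CHYZ} require all variable parts to be small. Without smallness, and for a different Barron norm, \cite{CLL} obtains a network width that depends on $d$ and is quasi-polynomial in the inverse accuracy.

Our main tool is a Wiener lemma for convolution-dominated operators. Such lemmas are known for discrete and for absolutely continuous majorants; see \cite{Bas,Kur,Sj,FeL}. We need majorants that mix all intermediate dimensions. These belong to the spine of the measure algebra, where the scalar Wiener lemma is classical \cite{Tay}. The comparison of spectral radii through polynomial growth is an idea of Hulanicki \cite{Hul}; see also \cite{New}. Our counterexample adapts the Wiener--Pitt phenomenon \cite{WP}, in the form based on independent sets \cite[Chapter~5]{Rudin}. The failure of norm-controlled inversion in the Wiener algebra is studied in \cite{Nik}.

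\subsection{Notations}
Functions are complex-valued unless stated otherwise. We write $\br\xi=(1+|\xi|^2)^{1/2}$, $s_+=\max(s,0)$, and $(\cdot,\cdot)$ for the $L^2$ pairing. The Fourier transform is normalized by $g(x)=\int e^{ix\cdot\xi}\hat g(d\xi)$, so that $\widehat{gh}=\hat g*\hat h$. This formula also defines products with coefficients of negative regularity. The space of finite complex measures on $\R^d$, with the total variation norm, is denoted by $M$. Translation by $\eta$ is $\tau_\eta$. The Lebesgue measure of a zero-dimensional affine space is the Dirac mass.

\section{Main results}

In Sobolev spaces, well-posedness of \eqref{eq} means that $L:H^1\to H^{-1}$ is an isomorphism. For $L=-\Delta+V$ with $V$ real, this says that $0$ is not in the $L^2$ spectrum. We compare this property with well-posedness in the following spaces.

\begin{definition}
For $s\in\R$, let $\cM^s$ be the space of tempered distributions $g$ on $\R^d$ such that $\hat g$ is a Radon measure and
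\[
\norm{g}_{\cM^s}=\int\br\xi^s\,d|\hat g|(\xi)<\infty .
\]
The spectral Barron space $\cB^s$ is the subspace on which $\hat g$ is absolutely continuous, with the same norm.

A positive measure is \emph{flat} if it is a countable sum of measures, each absolutely continuous with respect to the Lebesgue measure of some affine subspace of $\R^d$. We set $\cA^s=\{g\in\cM^s:|\hat g|\text{ is flat}\}$.
\end{definition}

The class $\cA^s$ contains $\cB^s$, the constants, and all networks \eqref{nn}. It contains $g(Px)$ whenever $g\in\cB^s(\R^k)$ and $P:\R^d\to\R^k$ is linear and onto. It is closed under series that converge absolutely in $\cM^s$. Hence it includes periodic and almost periodic functions with $s$ Fourier moments, sums of Barron ridge functions, and many-body potentials $\sum V_i(x_i)+\sum V_{ij}(x_i-x_j)$ with Barron terms.

\begin{assumption}\label{ass}
Let $s\ge-1$. The coefficients in \eqref{eq} satisfy:
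\begin{itemize}
\item[(i)] $A\in\cA^{s+1}$, $b\in\cA^{s_+}$ and $c\in\cA^s$, entrywise;
\item[(ii)] there is $a_0>0$ with $\re\,(\bar z^\top A(x)z)\ge a_0|z|^2$ for all $x\in\R^d$ and $z\in\C^d$.
\end{itemize}
\end{assumption}

Our main theorem is the following.

\begin{theorem}\label{main}
Under Assumption~\ref{ass}, the following are equivalent:
\begin{itemize}
\item[(i)] $L:H^1\to H^{-1}$ is an isomorphism;
\item[(ii)] $L:\cB^{s+2}\to\cB^s$ is an isomorphism. That is, for each $f\in\cB^s$ equation \eqref{eq} has a unique solution $u\in\cB^{s+2}$, and \eqref{est} holds.
\end{itemize}
In this case $L:\cM^{s+2}\to\cM^s$ is an isomorphism too.
\end{theorem}

The theorem applies, for instance, in the spectral gaps of a periodic Schr\"odinger operator. Under the sign condition of \cite{CLLZ} it becomes an explicit criterion.

\begin{theorem}\label{sign}
Suppose that Assumption~\ref{ass} holds, that the coefficients are real, and that $c\ge0$ as a distribution. Suppose also that $s\ge0$ or $b=0$. Then $L:\cB^{s+2}\to\cB^s$ is an isomorphism if and only if the mean value $\alpha=\hat c(\{0\})$ is positive.
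\end{theorem}

If $c$ is a constant plus a function in $\cB^s$, then $\alpha$ is that constant. So Theorem~\ref{sign} contains the regularity theorem of \cite{CLLZ}, as well as the solvability statements for linear equations in \cite{FL,CHYZ}.

\begin{remark}
The range $s\ge-1$ cannot be enlarged. Let $\hat\phi\in C_c^\infty$ be even, nonnegative and nonzero, and let $g_k=\phi(x)\cos(kx_1)$. Then $\norm{g_k^2}_{\cB^s}\ge\frac12\norm{\phi^2}_{\cB^s}$, whereas $\norm{g_k}_{\cB^s}\norm{g_k}_{\cB^{s+2}}\asymp k^{2s+2}$. By uniform boundedness, for $s<-1$ there is $W\in\cB^s$ for which $-\Delta+W$ is not even bounded from $\cB^{s+2}$ to $\cB^s$.
\end{remark}

The Coulomb potential does not belong to $\cM^{-1}$. It is covered by the next result.

\begin{theorem}\label{singular}
Let $V$ be a real tempered distribution such that $\hat V$ is a Radon measure, $|\hat V|$ is flat, and
\begin{equation}\label{kato}
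\sup_{\xi\in\R^d}\int\br{\xi+\eta}^{\gamma-2}\,d|\hat V|(\eta)<\infty\quad\text{for some }\gamma\in(0,2].
\end{equation}
Then $-\Delta+V$ defines a self-adjoint operator $H_V$ on $L^2$ with form domain $H^1$. For $z\in\C$, the map $-\Delta+V-z:\cB^\gamma\to\cB^{\gamma-2}$ is an isomorphism if and only if $z\notin\spec H_V$.
\end{theorem}

Consider a finite sum $V=\sum_j q_j|P_jx-y_j|^{-1}$, with $q_j\in\R$ and $P_j:\R^d\to\R^3$ linear and onto. This includes the electronic Hamiltonian of any molecule. Here $|\hat V|$ is bounded by a finite sum of measures $C|\eta|^{-2}d\eta$ on three-dimensional subspaces. By rearrangement, the integral in \eqref{kato} is at most $C\int_{\R^3}\br\eta^{\gamma-2}|\eta|^{-2}d\eta$. So the theorem applies for every $\gamma\in(0,1)$, which is the range obtained for eigenfunctions in \cite{Ys}.

One would like to replace $\cA^s$ by $\cM^s$ in Theorem~\ref{main}, and to bound $C$ by the norms of the coefficients. Both statements are false.

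\begin{theorem}\label{counter}
Let $d\ge1$, $s\ge0$ and $\eps>0$.
\begin{itemize}
\item[(i)] There are a smooth $U\ge0$ with $\norm U_{\cM^s}<1+\eps$ and an $f\in\cB^s$ such that \eqref{schr}, with $V=1+U$, has no solution in $\cB^{s+2}$.
\item[(ii)] There are Schwartz functions $W_k\ge0$ with $\norm{W_k}_{\cB^s}<1+\eps$ such that the best constant in \eqref{est} for $V=1+W_k$ tends to infinity.
\end{itemize}
\end{theorem}

The threshold $1$ is exact for $s=0$. Indeed, if $\norm{V-1}_{\cM^0}<1$, then a Neumann series gives \eqref{est} with $C=(1-\norm{V-1}_{\cM^0})^{-1}$; see also Remark~\ref{threshold}. Part (ii) shows that the constants in \cite{CLLZ}, and in \cite{CHYZ} when the potential is not small, must depend on more than the Barron norms of the coefficients.

For each fixed operator, Theorem~\ref{main} with $s\ge0$ gives approximation at the rate $n^{-1/2}$, exactly as in \cite{CLLZ}. Our last result describes what holds uniformly in the dimension and the potential. A general positive lower bound on $V$ is reduced to $V\ge1$ by dilation.

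\begin{theorem}\label{approx}
Let $K>1$.
\begin{itemize}
\item[(i)] Let $V,f\in\cM^0$ be real, with $V\ge1$ and $\norm{V-1}_{\cM^0}\le K$. Let $u$ be the bounded solution of \eqref{schr}. For every bounded domain $\Omega\subset\R^d$ and every $n\ge1$ there is a network \eqref{nn} with
\[
\norm{u-u_n}_{H^1(\Omega)}\le K\Big(\sqrt2+\frac1{\sqrt K-1}\Big)\,|\Omega|^{1/2}\,\norm f_{\cM^0}\;n^{-\frac1{2\sqrt K}} .
\]
\item[(ii)] For every $C>0$ there are $d$, $n$, a cube $\Omega\subset\R^d$, and nonnegative Schwartz functions $W,f$ with $\norm W_{\cB^0}\le K$ and $\norm f_{\cB^0}=1$, with the following property. The solution of \eqref{schr} with $V=1+W$ satisfies
\[
\norm{u-u_n}_{L^2(\Omega)}\ge C\,|\Omega|^{1/2}\;n^{-\frac1{\sqrt K}}\qquad\text{for every network \eqref{nn}.}
\]
\end{itemize}
\end{theorem}

\begin{remark}
The best dimension-free exponent therefore lies between $1/(2\sqrt K)$ and $1/\sqrt K$. In particular, for $K\ge4$ the rate $n^{-1/2}$ of \cite{CLLZ} cannot hold with a constant depending only on $K$. We do not determine the exact exponent. Nor do we characterize the non-flat coefficients for which Theorem~\ref{main} remains true.
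\end{remark}

\section{Proofs}

For non-decaying coefficients the compactness used in \cite{CLLZ} is not available. Instead we regard $L$, in Fourier variables, as an average of weighted translations. We show that the powers of such an operator grow no faster on measures than on $L^2$. A Neumann series that converges on $L^2$ then converges on $L^1$ as well.

\subsection{Preliminary lemmas}

We call an operator \emph{dominated} if it has the form
\begin{equation}\label{dom}
T=\int_Z\tau_{\eta_\omega}\,a_\omega\,d\omega .
\end{equation}
Here $(Z,d\omega)$ is a $\sigma$-finite measure space, $\eta_\omega\in\R^d$ is measurable in $\omega$, and $a_\omega$ is multiplication by a jointly measurable function $a_\omega(\xi)$ that is continuous in $\xi$. We require $\int\norm{a_\omega}_\infty d\omega<\infty$. The \emph{majorant} $\nu$ is the image of $\norm{a_\omega}_\infty d\omega$ under $\omega\mapsto\eta_\omega$.

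Formula \eqref{dom} defines $T$ on every $L^p$ and on $M$, and $|Tg|\le\nu*|g|$. So all these operator norms are at most $\norm\nu$. Since $T\mu=\int T\delta_\xi\,d\mu(\xi)$, we have $\norm T_M=\sup_\xi\norm{T\delta_\xi}$.

Sums, products and $L^2$-adjoints of dominated operators are dominated. Their majorants are bounded by the sum, the convolution and the reflection of the given ones. These operations preserve flatness, because a convolution of absolutely continuous measures on $k+X$ and $k'+X'$ is absolutely continuous on $k+k'+X+X'$. Hence the dominated operators with a flat majorant form a unital $*$-algebra $\fA$. It is closed under series whose majorants have summable masses.

Let $T_\sigma$ denote the operator $(1-\Delta)^{\sigma/2}L(1-\Delta)^{-\sigma/2-1}$ in Fourier variables. Then $L:\cB^{\sigma+2}\to\cB^\sigma$ is an isomorphism exactly when $T_\sigma$ is invertible on $L^1$. In the same way the spaces $\cM^\sigma$ correspond to $M$, and the Sobolev spaces to $L^2$.

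\begin{lemma}\label{weights}
Let $s\ge-1$, $A\in\cM^{s+1}$, $b\in\cM^{s_+}$ and $c\in\cM^s$.
\begin{itemize}
\item[(i)] For $-1\le\sigma\le s$, the operator $T_\sigma$ is dominated, with majorant at most
\[
C\big(\br\eta^{\sigma+1}|\hat A|+\br\eta^{\sigma_+}|\hat b|+\br\eta^\sigma|\hat c|\big).
\]
\item[(ii)] On each of $L^1$ and $M$, whether $T_\sigma$ is invertible does not depend on $\sigma\in[-1,s]$. The same is true for being bounded below.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have
\[
T_\sigma\delta_\xi=\int\frac{\br{\xi+\eta}^\sigma}{\br\xi^{\sigma+2}}\,\delta_{\xi+\eta}\,\big[(\xi+\eta)^\top\hat A(d\eta)\,\xi+i\xi\cdot\hat b(d\eta)+\hat c(d\eta)\big].
\]
Peetre's inequality $\br{\xi+\eta}^t\le C\br\xi^{|t|}\br\eta^t$ holds for all real $t$. We apply it with $t=\sigma+1$ to the first term. For the second term we apply it with $t=\sigma$ if $\sigma\ge0$, and otherwise use $\br{\xi+\eta}^\sigma\le1$. For the third term we apply it with $t=\sigma$ and use $|\sigma|\le\sigma+2$.

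(ii) It suffices to compare $T_{-1}$ with $T_s$. For $r\ge1$ put $w_r(\xi)=(r^2+|\xi|^2)^{(s+1)/2}$ and $q_r(\eta,\xi)=w_r(\xi+\eta)/w_r(\xi)$. Conjugation by $w_r$ multiplies the functions $a_\omega$ in \eqref{dom} by $q_r(\eta_\omega,\cdot)$, and $T_s=w_1T_{-1}w_1^{-1}$.

Both $q_r$ and $q_1/q_r$ lie between $1$ and $q_1$. For fixed $\eta$, we have $q_r\to1$ uniformly in $\xi$ as $r\to\infty$. By (i) and dominated convergence,
\[
w_rT_{-1}w_r^{-1}\to T_{-1}\quad\text{and}\quad w_r^{-1}T_sw_r\to T_s
\]
in operator norm. Since $w_r/w_1$ is bounded above and below, the first operator is similar to $T_s$ and the second is similar to $T_{-1}$. Both properties in (ii) are open and are invariant under similarity.
\end{proof}

The next lemma is a form of the Combes--Thomas argument \cite{CT}.

\begin{lemma}\label{ct}
Let $\cK_\theta:L^2\to C_b(\R^d)$ be bounded operators, holomorphic in $\theta\in\C^d$ for $|\theta|<2\theta_0$. Suppose that $\cK_\theta=e^{-i\theta\cdot x}\cK_0e^{i\theta\cdot x}$ for real $\theta$. Then
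\[
\norm{\cK_0}_{L^2\to L^2}\le C(d,\theta_0)\,\Gamma,\qquad\text{where }\ \Gamma=\sup_{\theta\in i\R^d,\ |\theta|=\theta_0}\norm{\cK_\theta}_{L^2\to L^\infty}.
\]
\end{lemma}

\begin{proof}
For $h\in L^2$ and $k\in\Z^d$ let $h_k=h\,1_{k+[0,1)^d}$. The identity
\[
\cK_\theta\big(e^{-i\theta\cdot(\,\cdot\,-k)}h_k\big)(x)=e^{-i\theta\cdot(x-k)}\,\cK_0h_k(x)
\]
holds for real $\theta$. Both sides are holomorphic, so it holds for $|\theta|<2\theta_0$. Take $\theta=i\theta_0e$, with $e$ a unit vector in the direction of $x-k$. This gives $|\cK_0h_k(x)|\le\Gamma e^{\theta_0\sqrt d}e^{-\theta_0|x-k|}\norm{h_k}_2$. Now sum over $k$ and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A Wiener lemma for flat majorants}

Write $r_M$ for the spectral radius on $M$. The key estimate is the following.

\begin{proposition}\label{radius}
Let $T\in\fA$, and let $T'$ be dominated with an arbitrary majorant $\nu'$. Then
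\[
r_M(T+T')\le\norm T_{L^2}+\norm{\nu'} .
\]
\end{proposition}

We first study finite sums
\begin{equation}\label{S}
S=S_1+\dots+S_J
\end{equation}
of dominated operators with the following property. There are linear subspaces $X_j$, points $k_j$ and a constant $B$ such that the majorant $\nu_j$ of $S_j$ is at most $B$ times the Lebesgue measure of $k_j+X_j$, restricted to $\{|\eta|\le B\}$.

For a linear subspace $Y$, let
\[
\cH_Y=\bigoplus_{y\in Y^\perp}L^2(y+Y),\qquad S_Y=\sum_{j:\,X_j\subset Y}S_j .
\]
Each $\tau_\eta a$ acts on $\cH_Y$ with norm at most $\norm a_\infty$. If $X_j\subset Y$, then $S_j$ maps $L^2(y+Y)$ into $L^2(y+k_j+Y)$. So $S_Y$ acts on $\cH_Y$. An element of $\cH_Y$ supported in a bounded part of finitely many cosets is also a finite measure, and the actions on $\cH_Y$ and on $M$ agree on it.

\begin{lemma}\label{transfer}
For every $Y$ we have $\norm{S_Y}_{\cH_Y}\le\norm S_{L^2}$.
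\end{lemma}

\begin{proof}
Let $g=(g_y)$ and $h=(h_y)$ in $\cH_Y$ have finitely many nonzero components, each in $C_c(Y)$. Such elements are dense. Take $\phi_\eps\in C_c(Y^\perp)$ supported in $\{|z|\le\eps\}$ with $\norm{\phi_\eps}_2=1$. Put
\[
g^\eps(x+z)=\sum_yg_y(x)\phi_\eps(z-y),\qquad x\in Y,\ z\in Y^\perp,
\]
and define $h^\eps$ likewise. For small $\eps$ the $L^2(\R^d)$ norms of $g^\eps,h^\eps$ equal the $\cH_Y$ norms of $g,h$.

Fix $\eta$ and a bounded continuous $a$. For small $\eps$, the components $g_y$ and $h_{y'}$ contribute to $(\tau_\eta ag^\eps,h^\eps)$ only if $\eta\in y'-y+Y$. By continuity of $a$,
\[
(\tau_\eta ag^\eps,h^\eps)\to(\tau_\eta ag,h)_{\cH_Y}\quad\text{as }\eps\to0 .
\]
The limit vanishes unless $\eta$ lies in a fixed finite union of cosets of $Y$. This union is $\nu_j$-null when $X_j\not\subset Y$. Dominated convergence gives $(Sg^\eps,h^\eps)\to(S_Yg,h)_{\cH_Y}$, which proves the claim.
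\end{proof}

\begin{lemma}\label{growth}
Let $\varrho>0$ and $\varrho\ge\norm S_{L^2}$. There is a constant $C$ such that
\[
\norm{U_nSU_{n-1}S\cdots U_1SU_0}_M\le C(n+1)^C\varrho^n
\]
for all $n\ge0$ and all $U_i=\tau_{\zeta_i}a_i$ with $\zeta_i\in\R^d$ and $a_i$ continuous, $|a_i|\le1$.
\end{lemma}

\begin{proof}
Expand the product by \eqref{S} into words $(j_1,\dots,j_n)$. Put $Y_0=\{0\}$ and $Y_i=X_{j_1}+\dots+X_{j_i}$. Call $i$ a \emph{rise} if $Y_i\ne Y_{i-1}$. A word has at most $d$ rises.

Put two words in the same class if they have the same rises and the same letters at the rises. There are at most $(1+nJ)^d$ classes. Within a class the spaces $Y_i$ are fixed, and each remaining letter ranges freely over $\{j:X_j\subset Y_i\}$. So the sum over a class is the original product, with the $i$-th factor $S$ replaced by $S_{j_i}$ at a rise and by $S_{Y_i}$ elsewhere.

Apply this product to $\delta_\xi$, and let $\mu_i$ be the measure obtained after the factor $U_i$. It is supported in the ball of radius $nB$ about $\xi_i=\xi+\zeta_0+\dots+\zeta_i$. It is also supported in the cosets $\xi_i+\sum_jn_jk_j+Y_i$ with integers $0\le n_j\le n$, of which there are at most $(n+1)^J$. We show by induction that $\mu_i\in\cH_{Y_i}$, and we bound its norm there. Clearly $\norm{\mu_0}_{\cH_{Y_0}}\le1$.

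If $i$ is not a rise, Lemma~\ref{transfer} gives $\norm{\mu_i}_{\cH_{Y_i}}\le\varrho\norm{\mu_{i-1}}_{\cH_{Y_{i-1}}}$.

Suppose that $i$ is a rise, and write $Y=Y_{i-1}$ and $j=j_i$. Choose $X'$ with $X_j=(X_j\cap Y)\oplus X'$, so that $Y_i=Y\oplus X'$. Then $\nu_j\le C\,\delta_{k_j}*\beta'*\beta''$, where $\beta'$ and $\beta''$ are the Lebesgue measures on large balls of $X'$ and $X_j\cap Y$. Convolution with $\beta''$ is bounded on $L^2(y+Y)$. Convolution with $\beta'$ is the tensor product with a fixed function in $L^2(X')$, so it is bounded from $L^2(y+Y)$ to $L^2(y+Y_i)$. Summing over the cosets, we get
\[
\norm{\mu_i}_{\cH_{Y_i}}\le C(n+1)^{J/2}\norm{\mu_{i-1}}_{\cH_{Y_{i-1}}} .
\]
The constant is uniform, because only finitely many pairs $(Y,j)$ occur.

It follows that $\norm{\mu_n}_{\cH_{Y_n}}\le C(n+1)^{dJ/2}\varrho^n$. By the Cauchy--Schwarz inequality on the support, $\norm{\mu_n}_M\le C(n+1)^{(J+d)/2}\norm{\mu_n}_{\cH_{Y_n}}$. Now sum over the classes and take the supremum over $\xi$.
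\end{proof}

\begin{proof}[Proof of Proposition~\ref{radius}]
Write the majorant of $T$ as $\sum_j\nu_j$, with $\nu_j$ absolutely continuous on $E_j=k_j+X_j$ and the $E_j$ distinct. The sets $E_j\setminus\bigcup\{E_i:E_i\not\supset E_j\}$ are disjoint, and the $j$-th one carries $\nu_j$.

Fix $\eps>0$. Keep the first $J$ of these sets, and in each keep only the points where $|\eta|$ and the density of $\nu_j$ are at most $B$. Restricting the integral \eqref{dom} accordingly gives an operator $S$ of the form \eqref{S}. For $J$ and $B$ large, the majorant of $T-S$ has mass at most $\eps$. Hence $\norm S_{L^2}\le\varrho:=\norm T_{L^2}+\eps$.

The operator $T''=T+T'-S$ is an integral of operators $\tau_\zeta a$, $|a|\le1$, against a positive measure of mass at most $m=\eps+\norm{\nu'}$. Products of such operators $\tau_\zeta a$ have the same form. Expand $(S+T'')^n$, and apply Lemma~\ref{growth} under the integral signs in each term. This yields
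\[
\norm{(T+T')^n}_M\le C(n+1)^C\sum_{k=0}^n\binom nk\varrho^{n-k}m^k=C(n+1)^C(\varrho+m)^n .
\]
Thus $r_M(T+T')\le\norm T_{L^2}+\norm{\nu'}+2\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{proposition}\label{wiener}
If $T\in\fA$ is invertible on $L^2$, then it is invertible on $M$ and on $L^p$ for $1\le p\le2$. The inverses agree on the intersections of these spaces.
\end{proposition}

\begin{proof}
The operator $D=I-\norm T_{L^2}^{-2}T^*T$ belongs to $\fA$, and $\norm D_{L^2}<1$. By Proposition~\ref{radius}, $\norm{D^n}$ decays exponentially on $M$, and hence on $L^1$. By interpolation it decays exponentially on $L^p$. So $\norm T_{L^2}^{-2}\sum_nD^nT^*$ converges on all these spaces to a left inverse of $T$. The same argument with $TT^*$ gives a right inverse.
\end{proof}

\subsection{Proof of the regularity results}

\begin{proof}[Proof of Theorem~\ref{main}]
$\bullet$ \emph{Sobolev implies Barron.} By Lemma~\ref{weights}(i), $T_{-1}\in\fA$, and (i) says that it is invertible on $L^2$. By Proposition~\ref{wiener} it is invertible on $L^1$ and on $M$. By Lemma~\ref{weights}(ii) so is $T_s$. This proves (ii) and the last assertion of the theorem.

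$\bullet$ \emph{A smoothing resolvent.} This step uses only Assumption~\ref{ass}. Split $c$ into a bounded function and a term that is small in $\cM^{-1}$. By Lemma~\ref{weights}(i), the second part is small as an operator from $H^1$ to $H^{-1}$. Since $b$ is bounded, we can fix $\lambda>0$ such that $L+\lambda$ is coercive on $H^1$.

Let $\cF^p_\sigma=\{u:\br\xi^\sigma\hat u\in L^p\}$. By Proposition~\ref{wiener}, $R=(L+\lambda)^{-1}$ maps $\cF^p_{-1}$ to $\cF^p_1$ for $1\le p\le2$, consistently in $p$.

For $\theta\in\C^d$, let $L_\theta$ be obtained from $L$ by replacing $\nabla$ with $\nabla+i\theta$. Thus $L_\theta=e^{-i\theta\cdot x}Le^{i\theta\cdot x}$. Since $A,b\in\cM^0$, the difference $L_\theta-L$ is a polynomial in $\theta$ whose coefficients are bounded from $\cF^p_1$ to $\cF^p_{-1}$. So for $|\theta|<2\theta_0$, with $\theta_0$ small, one Neumann series defines $R_\theta=(L_\theta+\lambda)^{-1}$ on all these spaces.

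By H\"older's inequality, $\cF^p_1\subset\cF^q_{-1}$ when $1/q=1/p+1/(2d)$. Hence, with $N=d+1$,
\begin{equation}\label{smooth}
R_\theta^N:H^{-1}\to\cB^1\quad\text{is bounded and holomorphic in }\theta .
\end{equation}

$\bullet$ \emph{Barron implies Sobolev.} Assume (ii). By Lemma~\ref{weights}(ii), $L:\cB^1\to\cB^{-1}$ is an isomorphism. After decreasing $\theta_0$, so is $L_\theta$.

If $u\in H^1$ and $Lu=0$, then $u=\lambda^NR^Nu\in\cB^1$, and so $u=0$.

For surjectivity, let $\cK_\theta=L_\theta^{-1}R_\theta^N:L^2\to\cB^1$. Lemma~\ref{ct} applies to $\cK_\theta$ and to each $(\partial_j+i\theta_j)\cK_\theta$. It shows that $\cK_0$ maps $L^2$ into $H^1$. For $f\in H^{-1}$ put
\[
u=\sum_{k=0}^N\lambda^kR^{k+1}f+\lambda^{N+1}\cK_0Rf\in H^1 .
\]
Since $LR=I-\lambda R$ and $L\cK_0=R^N$, we get $Lu=f$.
\end{proof}

We shall use the maximum principle in the following form. Consider a uniformly elliptic operator in non-divergence form with bounded real coefficients, whose zeroth-order coefficient has a positive lower bound. Then every bounded $C^2$ supersolution $v$ on $\R^d$ is nonnegative. This follows from the weak maximum principle \cite[Section~3.1]{GT}, applied to $v+\eps(\br x+C)$ on large balls.

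\begin{proof}[Proof of Theorem~\ref{sign}]
By Theorem~\ref{main} it suffices to decide when $L:H^1\to H^{-1}$ is an isomorphism. If $u\in H^1$ and $\norm u_2=1$, integration by parts gives $|(e^{i\eta\cdot x}u,u)|\le\min(1,2\norm{\nabla u}_2/|\eta|)$. Therefore
\begin{equation}\label{mean}
|(cu,u)-\alpha|\le\int_{\eta\ne0}\min\Big(1,\frac{2\norm{\nabla u}_2}{|\eta|}\Big)d|\hat c|(\eta)\to0\quad\text{as }\norm{\nabla u}_2\to0,
\end{equation}
because $c\in\cM^{-1}$. In particular $\alpha\ge0$.

$\bullet$ \emph{The case $\alpha=0$.} Choose $u_k$ with $\norm{u_k}_2=1$ and $\norm{\nabla u_k}_2\to0$. The Cauchy--Schwarz inequality for the nonnegative form $(cu,v)$ gives $\norm{cu_k}_{H^{-1}}^2\le C(cu_k,u_k)\to0$. So $Lu_k\to0$ in $H^{-1}$, and $L$ is not an isomorphism.

$\bullet$ \emph{The case $\alpha>0$ and $b=0$.} We have $\re(Lu,u)\ge a_0\norm{\nabla u}_2^2+(cu,u)$, and both terms are nonnegative. By \eqref{mean} their sum has a positive lower bound on $\{\norm u_2=1\}$. Hence $L$ is coercive.

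$\bullet$ \emph{The case $\alpha>0$ and $s\ge0$.} Now $L$ can be written in non-divergence form, with bounded uniformly continuous coefficients. Let $\lambda$, $R_\theta$ and $N$ be as in the previous proof. By Theorem~\ref{main}, $R$ maps $\cM^0$ to $\cM^2$. After decreasing $\theta_0$, so does $R_\theta$, holomorphically in $\theta$.

For small $\theta\in i\R^d$, the operator $L_\theta+\lambda$ has real coefficients, and its zeroth-order coefficient is at least $\lambda/2$. By the maximum principle $R_\theta$ preserves positivity. Hence
\begin{equation}\label{pos}
\norm{\lambda R_\theta g}_\infty\le\norm{\lambda R_\theta1}_\infty\norm g_\infty,\qquad g\in\cM^0 .
\end{equation}
Moreover $0\le\lambda R1=1-v$, where $v=Rc\ge0$.

We claim that $\inf v>0$. Suppose that $v(x_k)\to0$. The derivatives of $v$ up to order two are bounded and uniformly continuous. So, along a subsequence, the translates by $x_k$ of these functions and of the coefficients converge locally uniformly. In the limit, $(L_\infty+\lambda)v_\infty=c_\infty\ge0$ with $v_\infty\ge0$ and $v_\infty(0)=0$. The strong maximum principle \cite[Theorem~3.5]{GT} gives $v_\infty=0$, so that $c_\infty=0$. On the other hand, $e^{t\Delta}c\to\alpha$ uniformly as $t\to\infty$. Hence $e^{t\Delta}c_\infty\ge\alpha/2$ for large $t$. This contradiction proves the claim.

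After decreasing $\theta_0$ once more, we have $\norm{\lambda R_\theta1}_\infty\le q<1$ for $\theta\in i\R^d$, $|\theta|\le\theta_0$. Apply Lemma~\ref{ct} to $(\lambda R_\theta)^nR_\theta^N$, using \eqref{smooth} and \eqref{pos}. We obtain $\norm{(\lambda R)^nR^N}_{L^2}\le Cq^n$ for all $n$. So $I-\lambda R$ is invertible on $L^2$. It is then invertible on $H^1$, since $R$ maps $L^2$ into $H^1$. Finally, $L=(L+\lambda)(I-\lambda R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singular}]
Let $G(\xi)=(\lambda+|\xi|^2)^{-1}$, and write $G$ also for $(\lambda-\Delta)^{-1}$. For $\lambda\ge1$ we have $G(\xi)\le\lambda^{-\gamma/2}\br\xi^{\gamma-2}$. So we can fix $\lambda$ with
\[
\kappa:=\sup_\xi\int G(\xi+\eta)\,d|\hat V|(\eta)<\tfrac14 .
\]
The measure $|\hat V|$ is even. Apply the Cauchy--Schwarz inequality to the integral of
\[
G(\xi+\eta)^{1/2}|g(\xi)|\cdot G(\xi)^{1/2}|h(\xi+\eta)|
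\]
against $d\xi\,d|\hat V|(\eta)$. It gives $\norm{G^{1/2}VG^{1/2}}_{L^2}\le\kappa$. Hence the form sum $H_V$ exists, and
\begin{equation}\label{born}
R:=(H_V+\lambda)^{-1}=\sum_{n\ge0}(-GV)^nG .
\end{equation}

We show that $R\in\fA$ in Fourier variables. The $n$-th term of \eqref{born} has the form \eqref{dom}, with the measure $|\hat V|^{\otimes n}$, the translation $\zeta_n$, and $|a(\xi)|=\prod_{j=0}^nG(\xi+\zeta_j)$. Here $\zeta_0=0$ and $\zeta_j=\eta_1+\dots+\eta_j$. If $l$ minimizes $|\xi+\zeta_l|$, then $|\zeta_j-\zeta_l|\le2|\xi+\zeta_j|$ for all $j$. Therefore
\[
\norm a_\infty\le\frac{4^n}\lambda\sum_{l=0}^n\prod_{j\ne l}G(\zeta_j-\zeta_l).
\]
Integrate the $l$-th summand in the order $\eta_n,\dots,\eta_{l+1}$ and then $\eta_1,\dots,\eta_l$. Each integration removes one factor and contributes at most $\kappa$. So the majorant has mass at most $(n+1)(4\kappa)^n/\lambda$. It is flat because $|\hat V|$ is. Thus $R\in\fA$.

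Proposition~\ref{wiener} gives $\spec_{\cB^0}R\subset\spec_{L^2}R\subset\R$. For the reverse inclusion, let $S\in\fA$ be self-adjoint. Duality and interpolation give $\norm S_{L^2}^n=\norm{S^n}_{L^2}\le\norm{S^n}_{L^1}$. So $\norm S_{L^2}$ is at most the spectral radius of $S$ on $L^1$. If some $t\in\spec_{L^2}R$ were not in $\spec_{\cB^0}R$, then $S=I-\eps(R-t)^2$ would violate this for small $\eps>0$. The two spectra are therefore equal.

By \eqref{kato}, $V$ maps $\cB^0$ to $\cB^{\gamma-2}$. So $GV$ maps $\cB^0$ to $\cB^\gamma$, and its norm on $\cB^0$ is at most $\kappa$. It follows that $-\Delta+V+\lambda:\cB^\gamma\to\cB^{\gamma-2}$ is an isomorphism, with inverse given by \eqref{born}. Now
\[
-\Delta+V-z=(-\Delta+V+\lambda)\big(I-(\lambda+z)R\big).
\]
Since $R$ maps $\cB^0$ into $\cB^\gamma$, the last factor is invertible on $\cB^\gamma$ if and only if it is invertible on $\cB^0$. By the equality of spectra, this holds if and only if it is invertible on $L^2$, that is, if and only if $z\notin\spec H_V$.
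\end{proof}

\subsection{Proof of the negative results}

\begin{proof}[Proof of Theorem~\ref{counter}]
(i) Let $h>0$. There is a Cantor set $P\subset(0,h/2)$ that is linearly independent over $\mathbb Q$; see \cite[Section~5.2]{Rudin}. Place it on the first coordinate axis, and let $\beta$ be an even probability measure on $P\cup(-P)$ without atoms. The measure $\beta^{*n}$ is carried by the sums $\pm p_1\pm\dots\pm p_n$ with distinct $p_i\in P$. By independence these sets are disjoint for different $n\ge0$. So the convolution powers of $\rho=\beta*\beta$ are mutually singular.

Define $T\mu=\rho*(\br\xi^{-2}\mu)$ on $M$, and let $\mu_n=T^n\delta_0$. Then $0\le\mu_n\le\rho^{*n}$, so the $\mu_n$ are mutually singular. Moreover
\[
\norm{\mu_n}=\E\prod_{j=0}^{n-1}\br{\zeta_j}^{-2},
\]
where $\zeta_j$ is the random walk with step distribution $\rho$ and $\zeta_0=0$.

Divide the steps into blocks of length $l$. By symmetry, the increment over a block does not point away from the origin with conditional probability at least $1/2$. If this happens for all blocks, then $|\zeta_j|\le2lh$ throughout. Hence $\norm{\mu_n}\ge2^{-\lceil n/l\rceil}(1+4l^2h^2)^{-n}$, and
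\[
t:=\Big(\limsup_n\norm{\mu_n}^{1/n}\Big)^{-1}\quad\text{satisfies}\quad1\le t\le2^{1/l}(1+4l^2h^2).
\]
Let $U(x)=t\big(\int\cos(px_1)\,d\beta(p)\big)^2\ge0$, so that $\hat U=t\rho$. If we choose $l$ large and then $h$ small, we get $\norm U_{\cM^s}\le t\br h^s<1+\eps$.

For $L=-\Delta+1+U$, the operator $T_0$ of Lemma~\ref{weights} is $I+tT$. We show that it is not bounded below. Put $m_n=t^n\norm{\mu_n}$, so that $\limsup m_n^{1/n}=1$. For $0<q<1$ and $k\ge1$ let
\[
w_n=q^{|n-k|},\qquad\mu=\sum_{n\ge0}w_n(-t)^n\mu_n .
\]
By mutual singularity, $\norm\mu=\sum_nw_nm_n\ge m_k$. Also
\[
T_0\mu=q^k\delta_0+\sum_{n\ge1}(w_n-w_{n-1})(-t)^n\mu_n,\qquad|w_n-w_{n-1}|\le(q^{-1}-1)w_n .
\]
Thus $\norm{T_0\mu}/\norm\mu\le q^{-1}-1+q^k/m_k$. This is arbitrarily small if we take $q$ close to $1$ and then a suitable large $k$.

Let $\phi_j$ be probability densities supported in $\{|\xi|\le1/j\}$. Then $\norm{\mu*\phi_j}_1\to\norm\mu$. Since $\br\xi^{-2}$ is $1$-Lipschitz, $\norm{T_0(\mu*\phi_j)}_1\le\norm{T_0\mu}+t\norm\mu/j$. So $T_0$ is not bounded below on $L^1$. By Lemma~\ref{weights}(ii), $L:\cB^{s+2}\to\cB^s$ is not bounded below. It is injective by the maximum principle. By the open mapping theorem it is not surjective.

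(ii) Let $W_k=e^{-|x|^2/k}U$. These are nonnegative Schwartz functions, and $\norm{W_k}_{\cB^s}\to\norm U_{\cM^s}<1+\eps$. For $u\in\cB^{s+2}$ we have $W_ku\to Uu$ in $\cB^s$, since in Fourier variables we convolve with an approximate identity. If \eqref{est} held for infinitely many $V=1+W_k$ with one constant $C$, it would pass to the limit. Then $L$ would be bounded below, contrary to the proof of (i). Discarding finitely many $k$ completes the proof.
\end{proof}

\begin{remark}\label{threshold}
Only the size of the non-flat part matters in Theorem~\ref{counter}(i). Let $s\ge0$ and $V=V_0+U$, where $V_0\in\cA^s$, $V_0\ge1$, $U\in\cM^s$ and $\norm U_{\cM^0}<1$. With $\lambda=\sup V_0$ and $G=(\lambda-\Delta)^{-1}$, we have $(-\Delta+V)G=I-[(\lambda-V_0)G-UG]$. By Proposition~\ref{radius}, the bracket has spectral radius at most $(\lambda-1+\norm U_{\cM^0})/\lambda<1$ on $\cB^0$. By Lemma~\ref{weights}(ii), $-\Delta+V:\cB^{s+2}\to\cB^s$ is then an isomorphism.
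\end{remark}

\subsection{Proof of the approximation result}

\begin{proof}[Proof of Theorem~\ref{approx}(i)]
Let $U=V-1$ and assume $\norm f_{\cM^0}=1$. Let $X_t$ be the Brownian motion with generator $\Delta$, started at $0$. The Feynman--Kac formula gives
\[
u(x)=\int_0^\infty e^{-t}\,\E\big[e^{-tU_t(x)}f(x+X_t)\big]dt,\qquad U_t(x)=\frac1t\int_0^tU(x+X_{t'})\,dt' .
\]
For every path, $U_t\ge0$ and $\norm{U_t}_{\cM^0}\le K$. We write the exponential as an average of cosines, a device familiar from \cite{CGT}. With $p_t(r)=(4\pi t)^{-1/2}e^{-r^2/4t}$,
\[
e^{-tz}=\int_\R p_t(r)\cos(r\sqrt z)\,dr\quad(z\ge0),\qquad\int_0^\infty e^{-t}p_t(r)\,dt=\tfrac12e^{-|r|} .
\]
For $\ell\ge0$ define
\[
v(x)=\int_0^\infty e^{-t}\int_{-\ell}^\ell p_t(r)\,\E\big[\cos\big(r\sqrt{U_t(x)}\big)f(x+X_t)\big]dr\,dt .
\]
The cosine is bounded by $1$. It is also a power series in $U_t$, so its norm in the Banach algebra $\cM^0$ is at most $\cosh(r\sqrt K)\le e^{|r|\sqrt K}$. Translations are isometric and strongly continuous on $\cM^0$. Therefore
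\[
\norm{u-v}_\infty\le e^{-\ell},\qquad\norm v_{\cM^0}\le\frac{e^{(\sqrt K-1)\ell}-1}{\sqrt K-1}.
\]
Put $w=(1-\Delta)^{-1}(f-Uv)$, so that $u-w=(1-\Delta)^{-1}(U(v-u))$. Every directional derivative of the heat kernel at time $t$ has $L^1$ norm $(\pi t)^{-1/2}$, and $\int_0^\infty e^{-t}(\pi t)^{-1/2}dt=1$. Hence both $|u-w|$ and $|\nabla(u-w)|$ are at most $Ke^{-\ell}$. Moreover,
\[
\norm w_{\cM^2}\le1+K\norm v_{\cM^0}\le\frac K{\sqrt K-1}\,e^{(\sqrt K-1)\ell}.
\]
It remains to sample $w$, as in \cite{Barron,CLLZ}. Write $\hat w=e^{i\vartheta}|\hat w|$. Then $w(x)=\norm w_{\cM^0}\E\cos(\xi\cdot x+\vartheta(\xi))$, where $\xi$ has law $|\hat w|/\norm w_{\cM^0}$. The average $u_n$ of $n$ independent samples satisfies
\[
\E\norm{w-u_n}_{H^1(\Omega)}^2\le|\Omega|\,\norm w_{\cM^0}\norm w_{\cM^2}/n\le|\Omega|\,\norm w_{\cM^2}^2/n .
\]
So some network satisfies
\[
\norm{u-u_n}_{H^1(\Omega)}\le|\Omega|^{1/2}Ke^{-\ell}\Big(\sqrt2+\frac{e^{\sqrt K\ell}\,n^{-1/2}}{\sqrt K-1}\Big).
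\]
Choose $\ell$ so that $e^{\sqrt K\ell}=\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}(ii)]
Let $a=K^{-1/2}$, and define
\[
Q(x)=\frac1d\sum_{j=1}^d\cos x_j,\qquad F=\frac1{1+KQ^2}.
\]
We show that $F$ is hard to approximate, and then that it is a limit of rescaled solutions.

$\bullet$ \emph{Fourier coefficients of $F$.} We have $(1+y^2)^{-1}=\frac12\int e^{-|r|}e^{iry}dr$ and $e^{i\tau\cos x}=\sum_ki^kJ_k(\tau)e^{ikx}$, where $J_k$ are the Bessel functions. So the Fourier coefficients of $F$ satisfy
\begin{equation}\label{bessel}
|F_m|=\frac{ad}2\,\Big|\int_\R e^{-ad|\tau|}\prod_{j=1}^dJ_{m_j}(\tau)\,d\tau\Big|,\qquad m\in\Z^d .
\end{equation}
By Parseval's identity, $p_k=J_k(1)^2$ is a probability distribution on $\Z$. Its entropy $\Ent(p)=-\sum p_k\log p_k$ exceeds $1$. Indeed, the terms $p_0\approx0.5855$, $p_{\pm1}\approx0.1936$ and $p_{\pm2}\approx0.0132$ already contribute more than $1.06$.

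By truncating $p$ and approximating, choose a finitely supported probability vector $q$ with rational entries such that
\begin{equation}\label{gap}
2a\Ent(q)>2a+D,\qquad\text{where }D=\sum_kq_k\log(q_k/p_k).
\end{equation}
Let $d\to\infty$ through values for which all $dq_k$ are even integers. Let $\Lambda$ be the set of $m\in\Z^d$ in which each $k$ occurs exactly $dq_k$ times. By Stirling's formula, $|\Lambda|=e^{d(\Ent(q)+o(1))}$.

For $m\in\Lambda$ the integrand in \eqref{bessel} equals $\Phi(\tau)^d\ge0$, where $\Phi(\tau)=e^{-a|\tau|}\prod_k|J_k(\tau)|^{q_k}$. This function is continuous, and $\Phi(1)^2=e^{-2a-\Ent(q)-D}$. Hence $|F_m|$ has the same value for all $m\in\Lambda$, and
\begin{equation}\label{mass}
\sum_{m\in\Lambda}|F_m|^2\ge e^{-d(2a+D+o(1))}.
\end{equation}

$\bullet$ \emph{A rank argument.} Let $n=\lfloor|\Lambda|/4\rfloor$, and let $u_n$ be any network \eqref{nn}. Let $x$ and $y$ be independent and uniformly distributed on $[0,2\pi]^d$ and $[0,2\pi d]^d$ respectively. With respect to these two probability measures, the kernel $F(x+y)=\sum F_me^{im\cdot x}e^{im\cdot y}$ has the singular values $|F_m|$. The kernel $u_n(x+y)$ has rank at most $2n\le|\Lambda|/2$.

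The squared Hilbert--Schmidt distance from an operator to those of rank at most $2n$ is the sum of the squares of all but its $2n$ largest singular values. Therefore
\[
\E|F(x+y)-u_n(x+y)|^2\ge\tfrac12\sum_{m\in\Lambda}|F_m|^2 .
\]
The variable $x+y$ takes values in $\Omega_0=[0,2\pi(d+1)]^d$, and its density is at most $(2\pi d)^{-d}\le e/|\Omega_0|$. By \eqref{gap} and \eqref{mass},
\begin{equation}\label{lower}
n^{2a}\,\inf_{u_n}\frac{\norm{F-u_n}_{L^2(\Omega_0)}^2}{|\Omega_0|}\ge e^{d(2a\Ent(q)-2a-D-o(1))}\to\infty .
\end{equation}
Fix $d$ for which the left side exceeds $4C^2$.

$\bullet$ \emph{Realization as a solution.} Let $\psi(x)=e^{-|x|^2}$ and $0<h\le1$. Set
\[
W(x)=K\psi(h^2x)Q(hx)^2,\qquad f(x)=\psi(h^2x).
\]
These are nonnegative Schwartz functions with $\norm W_{\cB^0}\le K$ and $\norm f_{\cB^0}=1$. If $u$ solves \eqref{schr} with $V=1+W$, then $\tilde u(y)=u(y/h)$ solves
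\[
-h^2\Delta\tilde u+\big(1+K\psi(hy)Q(y)^2\big)\tilde u=\psi(hy).
\]
Let $F^h(y)=\psi(hy)/(1+K\psi(hy)Q(y)^2)$. Then $\Delta F^h$ is bounded uniformly in $h$. The maximum principle gives $\norm{\tilde u-F^h}_\infty\le h^2\norm{\Delta F^h}_\infty\to0$ as $h\to0$. Also $F^h\to F$ uniformly on $\Omega_0$.

The class of networks \eqref{nn} is invariant under dilation. So \eqref{lower} gives the assertion for small $h$, with $\Omega=h^{-1}\Omega_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barron} A.~R. Barron, \emph{Universal approximation bounds for superpositions of a sigmoidal function}, IEEE Trans. Inform. Theory \textbf{39} (1993), 930--945.

\bibitem{Bas} A.~G. Baskakov, \emph{Wiener's theorem and the asymptotic estimates of the elements of inverse matrices}, Funct. Anal. Appl. \textbf{24} (1990), 222--224.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

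\bibitem{CHYZ} Z.~Chen, L.~Huang, M.~Yang and S.~Zhou, \emph{Regularity of second-order elliptic PDEs in spectral Barron spaces}, arXiv:2602.19381.

\bibitem{CLL} Z.~Chen, J.~Lu and Y.~Lu, \emph{On the representation of solutions to elliptic PDEs in Barron spaces}, Advances in Neural Information Processing Systems \textbf{34} (2021).

\bibitem{CLLZ} Z.~Chen, J.~Lu, Y.~Lu and S.~Zhou, \emph{A regularity theory for static Schr\"odinger equations on $\R^d$ in spectral Barron spaces}, SIAM J. Math. Anal. \textbf{55} (2023); arXiv:2201.10072.

\bibitem{CLT} M.~Choulli, S.~Lu and H.~Takase, \emph{Functional analysis and partial differential equations in spectral Barron spaces}, arXiv:2507.06778.

\bibitem{CT} J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{EYu} W.~E and B.~Yu, \emph{The deep Ritz method: a deep learning-based numerical algorithm for solving variational problems}, Commun. Math. Stat. \textbf{6} (2018), 1--12.

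\bibitem{FeL} G.~Fendler and M.~Leinert, \emph{On convolution dominated operators}, Integral Equations Operator Theory \textbf{86} (2016); arXiv:1512.06883.

\bibitem{FL} Y.~Feng and J.~Lu, \emph{Solution theory of Hamilton--Jacobi--Bellman equations in spectral Barron spaces}, arXiv:2503.18656.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HJE} J.~Han, A.~Jentzen and W.~E, \emph{Solving high-dimensional partial differential equations using deep learning}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 8505--8510.

\bibitem{Hul} A.~Hulanicki, \emph{On the spectrum of convolution operators on groups with polynomial growth}, Invent. Math. \textbf{17} (1972), 135--142.

\bibitem{JW} S.~Ji and X.~Wang, \emph{Variable-coefficient parabolic equations and finite-horizon Hamilton--Jacobi--Bellman equations in augmented spectral Barron spaces}, arXiv:2609.00529.

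\bibitem{Kur} V.~G. Kurbatov, \emph{Some algebras of operators majorized by a convolution}, Funct. Differ. Equ. \textbf{8} (2001), 323--333.

\bibitem{LLW} Y.~Lu, J.~Lu and M.~Wang, \emph{A priori generalization analysis of the deep Ritz method for solving high dimensional elliptic partial differential equations}, Conference on Learning Theory, PMLR, 2021, 3196--3241.

\bibitem{MY} P.~Ming and H.~Yu, \emph{Barron regularity of many particle Schr\"odinger eigenfunctions}, arXiv:2508.17722.

\bibitem{New} D.~J. Newman, \emph{A simple proof of Wiener's $1/f$ theorem}, Proc. Amer. Math. Soc. \textbf{48} (1975), 264--265.

\bibitem{Nik} N.~Nikolski, \emph{In search of the invisible spectrum}, Ann. Inst. Fourier \textbf{49} (1999), 1925--1998.

\bibitem{Rudin} W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{Sj} J.~Sj\"ostrand, \emph{Wiener type algebras of pseudodifferential operators}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1994--1995, Exp.~IV, \'Ecole Polytechnique.

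\bibitem{Tay} J.~L. Taylor, \emph{Measure Algebras}, CBMS Regional Conference Series in Mathematics \textbf{16}, Amer. Math. Soc., 1973.

\bibitem{WP} N.~Wiener and H.~R. Pitt, \emph{On absolutely convergent Fourier--Stieltjes transforms}, Duke Math. J. \textbf{4} (1938), 420--436.

\bibitem{Ys} H.~Yserentant, \emph{The regularity of electronic wave functions in Barron spaces}, preprint, 2025.

\end{thebibliography}

\end{document}
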